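\documentclass[twocolumn,pre,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}
\title{Maximal coherence of subharmonic oscillations in periodically driven stochastic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parskip 1mm
\def\ts{\tau_{\textrm{sig}}}
\def\tos{\tau_{\textrm{osc}}}
\def\R{\mathcal{R}}
\def\F{\mathcal{F}}

\begin{abstract}
Periodic driving can make a stochastic system with few states oscillate coherently with a period longer than that of the drive. We determine exactly how coherent such oscillations can be, for every number of states $\Omega\ge3$ and every period of oscillation. We prove that the accessible Floquet multipliers fill the eigenvalue region of stochastic matrices of order $\Omega-1$, with the two straight sides that meet at $1$ replaced by explicit arcs. Every point of this region can be approached on a ring with detailed balance at each instant. Unlimited coherence is possible precisely if the ratio of the two periods is a fraction with numerator at most $\Omega-1$, so that the number of such periods grows quadratically with $\Omega$. For oscillations longer than $\Omega-1$ driving periods, a protocol of Oberreiter, Seifert, and Barato turns out to be optimal. In this regime, the advantage over an autonomous system vanishes as the driving becomes fast.
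\end{abstract}

\maketitle

\section{Introduction}

Thermal noise limits the precision of small oscillators. For an autonomous Markov process with $\Omega$ states, the ratio $\R$ of the angular frequency to the decay rate of an oscillation cannot exceed $\cot(\pi/\Omega)$ \cite{dmit46,runn62,bara17}. Refinements of this bound account for the thermodynamic force \cite{bara17,ohga23} and for several coexisting oscillations \cite{baum26}.

Periodically driven systems escape this limit. Oberreiter, Seifert, and Barato \cite{ober19} constructed protocols for which $\R$ diverges at fixed $\Omega$, with a period of oscillation equal to $2,3,\ldots,\Omega-1$ driving periods. From a sampling of random matrices, they suggested that no other periods allow for such a divergence. Their construction does not say what can be achieved at any other period. How coherent can an oscillation with a prescribed period be? Which protocol is the best one? Can an arbitrarily fast signal improve a slow clock? These questions arise in the following two contexts.

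First, a subharmonic response is the signature of stochastic time crystals \cite{yao20,ober21}, and a fast external signal has been proposed as a means to stabilize slow biochemical oscillations \cite{ober19}. In both cases, one would like to know how many states a given precision requires.

Second, the propagator over one driving period is a stochastic matrix of a special kind. The eigenvalues of general stochastic matrices were characterized by Karpelevi\v{c} \cite{karp51,ito97,kirk20,verb26}, building on work of Dmitriev and Dynkin \cite{dmit46}. Those generated by constant rates were characterized by Runnenburg \cite{runn62}. For time-dependent rates, Goodman \cite{good70} found a necessary condition on the determinant, and Johansen and Ramsey \cite{joha79} studied three states in terms of moving triangles. The closest work is that of Kulp {\sl et al.} \cite{kulp24}, who characterized the polygons into which a given polygon can be contracted by such dynamics. The eigenvalue problem requires an optimization over all polygons and, to our knowledge, has remained open.

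In this paper, we solve it for every $\Omega\ge3$. Our main result is the exact region of accessible Floquet multipliers. It yields the maximal coherence at every period, together with protocols that approach it. The indefinite oscillations of Ref.~\cite{ober19} correspond to some of the finitely many points at which this region touches the unit circle.

\section{General setup}

The system jumps between $\Omega\ge3$ states with rates $w_{ij}(t)\ge0$, which have period $\ts$ and are integrable over a period. The network and the protocol are otherwise arbitrary. Let $U_{ij}$ be the probability to be in state $j$ at time $\ts$ after starting in state $i$ at time $0$. The row-stochastic matrix $U$ is the transpose of the fundamental matrix of the master equation, and its eigenvalues are the Floquet multipliers. One of them is $1$. Among the remaining ones, we denote one with the largest modulus by $\rho_2$.

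A multiplier $\rho=r\textrm{e}^{i\theta}$ with $0<\theta\le\pi$ describes an oscillation with period $\tos=2\pi\ts/\theta$ and decay rate $-\ts^{-1}\ln r$. As in Ref.~\cite{ober19}, its coherence is measured by
\begin{equation}
\R\equiv\frac{\theta}{-\ln r},
\label{defR}
\end{equation}
which is $2\pi$ times the number of coherent oscillations.

If only the transition from $i$ to $j$ is switched on for some time, the propagator is the {\sl pulse}
\begin{equation}
T_{ij}(\beta)\equiv I+(1-\beta)\,\mathbf{e}_i(\mathbf{e}_j-\mathbf{e}_i)^{\textrm{T}},
\label{pulse}
\end{equation}
where $\mathbf{e}_i$ is a unit vector and $\beta$ is the probability not to leave $i$. Acting on a column vector $\mathbf z$, a pulse replaces $z_i$ by $\beta z_i+(1-\beta)z_j$. Approximating the rates by piecewise constant ones and using the Trotter formula shows that every $U$ is a limit of finite products of pulses with $\beta>0$.

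Conversely, consider a ring with the rates used in Ref.~\cite{ober19}: a rate $k$ for one forward transition, $k/c$ for all other forward transitions, and $k/c^{(\Omega-1)/\Omega}$ for all backward ones. These rates fulfill detailed balance and generate a pulse for $c\to\infty$. The same holds for their mirror image. Hence, any product of nearest-neighbor pulses with $0\le\beta\le1$ is a limit of ring protocols with detailed balance at each instant.

\section{Region of accessible Floquet multipliers}
\label{secmain}

We first recall the known results that we need. Let $\Theta_N$ be the set of all eigenvalues of $N\times N$ stochastic matrices. It is compact, symmetric about the real axis, and star-shaped about $0$, with $\Theta_2=[-1,1]$.

A nonreal $\rho$ belongs to $\Theta_N$ if and only if $\rho Q\subseteq Q$ for some convex polygon $Q$ with at most $N$ vertices \cite{dmit46,verb26}. Such an invariant polygon has $0$ in its interior. If $\rho$ has the largest modulus on its ray in $\Theta_N$, then $Q$ can be chosen such that $\rho$ maps every vertex to the boundary of $Q$ \cite{dmit46,verb26}.

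For $N\ge3$, Karpelevi\v{c}'s theorem gives the radius of $\Theta_N$ at an angle $0<\theta\le\pi$ as follows \cite{karp51,ito97,kirk20,verb26}. The radius is $1$ if $\theta/2\pi$ is a fraction with denominator at most $N$. Otherwise, $\theta/2\pi$ lies between two consecutive reduced fractions of this kind, $p/q$ and $p'/s$, named such that $q<s$. With $d=\lfloor N/q\rfloor$ and
\begin{equation}
A\equiv|q\theta-2\pi p|,\qquad B\equiv|s\theta-2\pi p'|/d,
\label{defAB}
\end{equation}
the radius is the unique root in $(0,1)$ of
\begin{equation}
r^{s/d}\sin A+r^{q}\sin B=\sin(A+B).
\label{karp}
\end{equation}
For $\theta<2\pi/N$, this boundary is the straight line from $1$ to $\textrm{e}^{2\pi i/N}$.

We now define the region $\F_\Omega$. For $0<\theta<2\pi/(\Omega-1)$, set $\alpha\equiv(2\pi+\theta)/\Omega$, which implies $\theta<\alpha<\pi$. Let $r_\Omega(\theta)$ be the root of
\begin{equation}
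r^{1-1/\Omega}\sin\theta+r\sin(\alpha-\theta)=\sin\alpha.
\label{arc}
\end{equation}
The left-hand side increases with $r$ and exceeds $\sin\alpha$ at $r=1$, so this root is unique and lies in $(0,1)$. Then
\begin{equation}
\begin{split}
\F_\Omega\equiv\Theta_{\Omega-1}\cup\Big\{r\textrm{e}^{\pm i\theta}:\;&0<\theta<\tfrac{2\pi}{\Omega-1},\\
&0\le r\le r_\Omega(\theta)\Big\}.
\end{split}
\label{region}
\end{equation}
This set is closed, since $\Theta_{\Omega-1}$ contains the unit segments at the angles $0$ and $\pm2\pi/(\Omega-1)$.

Our main result consists of two statements.
\begin{itemize}
\item[(i)] {\sl Every Floquet multiplier of every periodically driven system with $\Omega$ states lies in $\F_\Omega$.}
\item[(ii)] {\sl Every point of $\F_\Omega$ is a limit of multipliers $\rho_2$ of rings with $\Omega$ states whose rates are positive and fulfill detailed balance at each instant.}
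\end{itemize}
They are proved in Secs.~\ref{secbound} and \ref{secprot}, respectively.

The arcs in Eq.~\eqref{arc} lie outside $\Theta_{\Omega-1}$, as shown in Sec.~\ref{secspiral}. The radius $r_{\max}(\theta)$ of $\F_\Omega$ therefore follows from a single rule. It is given by Eqs.~\eqref{defAB} and \eqref{karp} with $N=\Omega-1$ and
\begin{equation}
d=\begin{cases}\lfloor(\Omega-1)/q\rfloor&\textrm{for }q\ge2,\\ \Omega&\textrm{for }q=1.\end{cases}
\label{defd}
\end{equation}
Compared with a discrete-time chain, a driven system thus loses exactly one state, except at long periods, where it recovers part of the loss. In terms of the coherence, every protocol obeys
\begin{equation}
\R\le\R_{\max}(\theta)\equiv\frac{\theta}{-\ln r_{\max}(\theta)},
\label{Rmax}
\end{equation}
and every pair $(\theta,\R_{\max}(\theta))$ can be approached.

\section{Relation between coherence, period, and number of states}

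We start with indefinite oscillations. By Eq.~\eqref{region}, $\R_{\max}$ is infinite if and only if
\begin{equation}
\tos=\frac{q}{p}\,\ts,\qquad 2\le2p\le q\le\Omega-1,
\label{periods}
\end{equation}
with integers $p$ and $q$. Such an oscillation repeats after at most $\Omega-1$ driving periods, which proves the limit suggested by the numerics of Ref.~\cite{ober19}. However, the list of integer periods given there is incomplete. For example, six states allow for $\rho_2\to\textrm{e}^{4\pi i/5}$, i.e., $\tos=5\ts/2$. By the standard count of reduced fractions, the number of periods in Eq.~\eqref{periods} grows as $3\Omega^2/(2\pi^2)$.

For all other periods, Eq.~\eqref{karp} implies
\begin{equation}
\frac{J}{\max(q,s/d)}\le-\ln r_{\max}\le\frac{J}{\min(q,s/d)},
\label{sandwich}
\end{equation}
where
\begin{align}
J&\equiv\ln\frac{\sin A+\sin B}{\sin(A+B)}=\int_{(B-A)/2}^{(B+A)/2}\tan x\,dx\nonumber\\
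&=\int_0^{A/2}\frac{\sin B\,dx}{\cos^2(B/2)-\sin^2x}\ge A\tan\frac B2.
\label{defJ}
\end{align}
Both $A$ and $B$ are $O(1/\Omega)$, because $sA+qdB=2\pi$ and both $s$ and $qd$ exceed $(\Omega-1)/2$. The last inequality is therefore an equality up to a factor $1+O(\Omega^{-2})$.

For long periods, $\tos>(\Omega-1)\ts$, we have $q=1$, $A=\theta$, and $s/d=1-1/\Omega$. Equations \eqref{Rmax}, \eqref{sandwich}, and \eqref{defJ} then lead to
\begin{equation}
\R\le\cot\left[\frac{\pi}{\Omega}\left(1-(\Omega-1)\frac{\ts}{\tos}\right)\right].
\label{cotbound}
\end{equation}
The right-hand side equals $\R_{\max}$ up to a factor $1+O(1/\Omega)$, uniformly in the period. It diverges at $\tos=(\Omega-1)\ts$ and reduces to the autonomous bound for $\ts/\tos\to0$. Hence, a signal can improve a slow clock substantially only if the number of states is at least comparable to $\tos/\ts$.

As an illustration, Ref.~\cite{ober19} reports $\R\simeq2347$ for $\Omega=145$ and $\tos\simeq146\ts$, corresponding to a circadian oscillation driven with a period of ten minutes. For $\tos=146\ts$, the bound \eqref{cotbound} is about $3370$. If the signal has a period of one second instead, no protocol with $145$ states reaches $\R=46.3$, whereas an autonomous ring already reaches $46.1$.

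For short periods, $\tos<(\Omega-1)\ts$, the exponents $q$ and $s/d$ differ by less than a factor of two. Up to absolute constants, we obtain for large $\Omega$
\begin{equation}
\R_{\max}\asymp\frac{\theta\,\Omega}{|q\theta-2\pi p|\,|s\theta-2\pi p'|}.
\label{short}
\end{equation}
The two factors in the denominator are smaller than $2\pi/s$ and $2\pi/q$. At any fixed period, $\R_{\max}$ thus grows at least as $\Omega^2$, to be compared with the linear growth for autonomous systems. If $\theta/2\pi$ is badly approximable by fractions, as is any quadratic irrational, both factors are of order $1/\Omega$ and $\R_{\max}\asymp\Omega^3$. The underlying asymptotics of $\Theta_N$ are treated in detail in Ref.~\cite{verb26}.

\section{Derivation of the bound}
\label{secbound}

Since $\F_\Omega$ is closed and eigenvalues are continuous, it suffices to prove (i) for a finite product $U$ of pulses with $\beta>0$. Let $U\mathbf z=\rho\mathbf z$, where $\mathbf z\ne0$ and $\rho\notin\Theta_{\Omega-1}$. In particular, $\rho$ is not real.

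\subsection{Three states}

For $\Omega=3$, we can take $0<\theta<\pi$ and use Goodman's inequality $\det U\le\prod_iU_{ii}$ \cite{good70}. It holds because $\det U$ is the product of all factors $\beta$, whereas $U_{ii}$ is at least the product of those that belong to pulses out of $i$. With $\det U=r^2$ and $\textrm{tr}\,U=1+2r\cos\theta$, the inequality of arithmetic and geometric means gives
\begin{equation}
X^3-3X+2\cos\theta\ge0,\qquad X\equiv r^{-1/3}\ge1.
\end{equation}
This cubic increases for $X\ge1$, which implies $X\ge2\cos[(\pi-\theta)/3]$.

In the case of equality, $\zeta\equiv r^{1/3}\textrm{e}^{i\alpha}$ has real part $-1/2$. Then $\zeta^2+\zeta+|\zeta|^2=0$, and hence $\rho=\zeta^3=|\zeta|^2+(1-|\zeta|^2)\zeta$. Equation \eqref{arc} expresses precisely that $\rho$ lies on the segment from $1$ to $\zeta$. We conclude that
\begin{equation}
r\le r_3(\theta)=\left[2\cos\frac{\pi-\theta}{3}\right]^{-3}.
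\end{equation}

\subsection{Shrinking polygons}

From now on, $\Omega\ge4$. Applying the pulses one after another to $\mathbf z$ moves one of the $\Omega$ points $z_k$ at a time along a segment toward another one. We parametrize this motion by $0\le u\le1$ and denote the convex hull of the points by $H(u)$. The hull shrinks from $H(0)$ to $H(1)=\rho H(0)$, so that $\rho H(u)\subseteq H(1)\subseteq H(u)$.

Because $\rho\notin\Theta_{\Omega-1}$, all $\Omega$ points are vertices of $H(u)$ at all stages, and $0$ is an interior point. By continuity, the cyclic order of the vertices never changes. We label them counterclockwise by $k\in\mathbb Z$, where increasing $k$ by $\Omega$ adds $2\pi$ to the polar angle.

A moving vertex stays in the triangle formed by its old position and its two neighbors. Its move can therefore be replaced by a slide toward one neighbor followed by a slide toward the other. The hull still shrinks, so that all the above properties persist. We thus assume that every move is a slide along an edge.

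Following the polar angles continuously, each vertex turns in total by the same angle $\theta$. This angle is an argument of $\rho$, but it is not yet known to be the principal one. After a complex conjugation and a relabeling, if necessary, $\theta>0$.

We fix $\kappa<1$ so close to $1$ that $\lambda\equiv\kappa\rho\notin\Theta_{\Omega-1}$. The outer polygon $K\equiv H(0)$ has the vertices $a_k$. The inner polygon $P\equiv\kappa H(u)$ has the vertices $b_k$, with polar angles $\gamma_k$. It lies in the interior of $K$ and ends at $P=\lambda K$. Points of the boundary $\partial K$ are identified with their polar angles, regarded as real numbers.

Consider a directed line that touches $P$ and has $P$ on its left. If it enters $K$ at $x$, it leaves $K$ at a point $f(x)$ with $x<f(x)<x+\pi$. The map $f$ is continuous and strictly increasing, with $f(x+2\pi)=f(x)+2\pi$. It is the Poncelet map used in Ref.~\cite{kulp24}, from which we also take the idea of asking whether a polygon with fewer vertices fits between $P$ and $K$.

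Let $\xi_k$ be the entry point of the line through $b_{k-1}$ and $b_k$, so that $\xi_k<\gamma_{k-1}<\gamma_k<f(\xi_k)$. For $\xi_k\le x\le\xi_{k+1}$, the chord from $x$ to $f(x)$ passes through $b_k$. Since $P$ is interior to $K$,
\begin{equation}
f(a_k)>a_{k+1},\qquad f(\xi_k)>\xi_{k+1}.
\label{advance}
\end{equation}
Moreover, the iterates of $f$ obey
\begin{equation}
f^{\Omega-1}(x)<x+2\pi\qquad\textrm{for all }x.
\label{noturn}
\end{equation}
Otherwise, the iterates of $x$ within one turn would span a polygon $Q$ with at most $\Omega-1$ vertices and $P\subseteq Q\subseteq K$. Then $\lambda Q\subseteq\lambda K\subseteq P\subseteq Q$, in contradiction to $\lambda\notin\Theta_{\Omega-1}$.

The central step is the following property. {\sl At every stage of the motion, at least one of the inequalities}
\begin{equation}
\textrm{I}_j:\qquad f^{\Omega-1}(a_j)\ge\xi_{j+\Omega}
\label{invariant}
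\end{equation}
{\sl holds.} Initially, all of them hold, since $\gamma_k=a_k$ and $f^{\Omega-1}(a_j)>a_{j+\Omega-1}>\xi_{j+\Omega}$. A slide can destroy one of them, but we prove in Appendix~\ref{appa} that it never destroys the last one.

\subsection{Convex spiral}
\label{secspiral}

We apply Eq.~\eqref{invariant} at the end of the motion, where $b_k=\lambda a_k$ as points of the plane. Here $\xi_{j+\Omega}>\gamma_{j+\Omega}-\pi>a_j$. By shortening the steps of $f$, we can therefore choose points $y_0,\ldots,y_{\Omega-1}$ on $\partial K$ with polar angles
\begin{equation}
a_j=\vartheta_0<\vartheta_1<\cdots<\vartheta_{\Omega-1}=\xi_{j+\Omega},
\end{equation}
such that $\vartheta_{k+1}\le f(\vartheta_k)$. Equation \eqref{noturn} gives $\vartheta_{\Omega-1}<\vartheta_0+2\pi$. We extend these points to a spiral through
\begin{equation}
y_{k+\Omega}\equiv\lambda y_k,\qquad\vartheta_{k+\Omega}\equiv\vartheta_k+2\pi+\theta.
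\end{equation}

The point $y_\Omega=b_{j+\Omega}$ lies on the chord that enters at $y_{\Omega-1}$. Hence, for all $0\le l\le\Omega-1$, the polygon $P=\lambda K$ lies on the left of the line from $y_l$ to $y_{l+1}$, where contact is allowed. The steps $\alpha_l\equiv\vartheta_{l+1}-\vartheta_l$ lie in $(0,\pi)$, are periodic in $l$, and add up to $2\pi+\theta$ over one period.

All $y_k$ with $k\ge\Omega$ belong to $P$. This includes $\lambda y_l$ and all $y_k$ with $\vartheta_k\ge\vartheta_l+2\pi$. These points thus lie on the left of the line from $y_l$ to $y_{l+1}$. Multiplication by powers of $\lambda$ extends this statement to every $l\in\mathbb Z$.

We claim that $\alpha_l>\theta$ for all $l$. Suppose that $\alpha_h\le\theta$, i.e., $\vartheta_{h+\Omega}\ge\vartheta_{h+1}+2\pi$, and let $Q$ be the convex hull of $0,y_{h+1},\ldots,y_{h+\Omega-1}$. For any $k\ge h+\Omega$, there is an $l$ with $h+1\le l<k-1$ and $\vartheta_l\le\vartheta_k-2\pi<\vartheta_{l+1}$. Then $y_k$ lies in the triangle with corners $0$, $y_l$, and $y_{l+1}$. By induction, all these $y_k$ belong to $Q$, and therefore $\lambda Q\subseteq Q$. Since $0$ is interior to an invariant polygon, $Q$ has at most $\Omega-1$ vertices, which is again a contradiction.

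Summing $\alpha_l>\theta$ over one period yields
\begin{equation}
0<\theta<\frac{2\pi}{\Omega-1}.
\end{equation}
Furthermore, $\lambda y_l$ lies in the triangle with corners $0$, $y_l$, and $y_{l+1}$. The condition that its coefficients along $y_l$ and $y_{l+1}$ add up to at most $1$ reads
\begin{equation}
\frac{|y_l|}{|y_{l+1}|}\le g(\alpha_l),\quad
g(x)\equiv\frac{|\lambda|^{-1}\sin x-\sin(x-\theta)}{\sin\theta}.
\label{link}
\end{equation}

The function $g$ is a sinusoid that is positive at $0$ and at every $\alpha_l<\pi$, and hence in between. There, $(\ln g)''=-1-(g'/g)^2<0$. As in the proof of Karpelevi\v{c}'s theorem in Ref.~\cite{verb26}, we can now use Jensen's inequality. The mean of the $\alpha_l$ is $\alpha$, so that
\begin{equation}
\frac1{|\lambda|}=\prod_{l=0}^{\Omega-1}\frac{|y_l|}{|y_{l+1}|}\le\prod_{l=0}^{\Omega-1}g(\alpha_l)\le g(\alpha)^\Omega.
\label{jensen}
\end{equation}
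By Eq.~\eqref{arc}, this inequality is equivalent to $|\lambda|\le r_\Omega(\theta)$. The limit $\kappa\to1$ completes the proof of (i).

The last step also locates the arcs relative to $\Theta_{\Omega-1}$. Let $\lambda$ lie strictly between $1$ and $\omega\equiv\textrm{e}^{2\pi i/(\Omega-1)}$ on the straight side of $\Theta_{\Omega-1}$. Choose $\Omega-1$ of the ratios $y_{l+1}/y_l$ equal to $\omega$ and one equal to $\lambda$. Then Eq.~\eqref{link} holds with equality, and the angles add up to $2\pi+\theta$ without being all equal. The last inequality in Eq.~\eqref{jensen} is strict, and hence $|\lambda|<r_\Omega(\theta)$. For $\Omega=3$, the arcs lie outside $\Theta_2$ because they are not real.

\section{Optimal protocols}
\label{secprot}

We first realize the outermost point on each ray of $\F_\Omega$. For a point $\rho=r_\Omega(\theta)\textrm{e}^{i\theta}$ on the arc, define $\zeta\equiv|\rho|^{1/\Omega}\textrm{e}^{i\alpha}$. Equation \eqref{arc} states that
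\begin{equation}
\rho=\zeta^\Omega=\beta+(1-\beta)\zeta,\qquad\beta\equiv\frac{|\rho|\sin(\alpha-\theta)}{\sin\alpha},
\label{beta}
\end{equation}
with $0<\beta<1$. Consider the sweep
\begin{equation}
U=T_{\Omega,1}(\beta)\,T_{\Omega-1,\Omega}(\beta)\cdots T_{1,2}(\beta),
\label{sweep}
\end{equation}
acting on $z_k=\zeta^k$. The $\Omega-1$ rightmost pulses replace $z_k$ by $\beta\zeta^k+(1-\beta)\zeta^{k+1}=\rho z_k$ for $k<\Omega$. The remaining one replaces $z_\Omega$ by $\beta\zeta^\Omega+(1-\beta)\rho\zeta=\rho z_\Omega$. Hence, $\rho$ is a multiplier. Since $\rho\notin\Theta_{\Omega-1}$ and $(\Omega-1)\alpha<2\pi$, the $z_k$ are the vertices of a convex polygon in counterclockwise order.

In Eq.~\eqref{sweep}, the open link moves against the direction of the jumps. This is the protocol of Ref.~\cite{ober19} in the limit $c\to\infty$, but with a finite rate $k$ fixed by $\beta=\exp(-k\ts/\Omega)$. For every $\tos>(\Omega-1)\ts$, it is thus optimal among all protocols on all networks with $\Omega$ states.

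Next, let $\rho$ be a nonreal point with the largest modulus on its ray in $\Theta_{\Omega-1}$. By Sec.~\ref{secmain}, there is a polygon with counterclockwise vertices $v_1,\ldots,v_m$, where $m\le\Omega-1$, whose boundary contains every $\rho v_k$. Writing each $\rho v_k$ as a convex combination of two adjacent vertices defines a stochastic matrix $C$ with $C\mathbf v=\rho\mathbf v$.

We call an $m\times m$ stochastic matrix {\sl ordered} if its rows are distinct points that follow each other in cyclic order on the polygonal loop $\mathbf e_1\to\mathbf e_2\to\cdots\to\mathbf e_m\to\mathbf e_1$. The matrix $C$ is ordered, and so is every nearest-neighbor pulse with $\beta>0$. In Appendix~\ref{appb}, we show that for every ordered $C$ with $m\le\Omega-1$, some product of nearest-neighbor pulses on the ring with $\Omega$ states has the block form
\begin{equation}
U=\begin{pmatrix}C&0\\ *&0\end{pmatrix}.
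\label{block}
\end{equation}
Its eigenvalues are those of $C$, together with zeros. This block form is preserved under products and limits.

It remains to reach the other points on the ray and to make the desired multiplier the slowest one. In both cases above, we have a product $C$ of ordered matrices with an eigenvector $\mathbf v$ that forms a convex polygon around $0$. For the sweep, $C=U$ and $m=\Omega$. Since $0$ is an interior point,
\begin{equation}
-v_k=l_k^+(v_{k+1}-v_k)+l_k^-(v_{k-1}-v_k)
\end{equation}
with $l_k^\pm>0$. These coefficients are the rates of a ring generator $L$ with $L\mathbf v=-\mathbf v$.

For every $\epsilon>0$, the matrix $C\textrm{e}^{\epsilon L}$ is a limit of products of ordered matrices and has the eigenvalue $\rho\textrm{e}^{-\epsilon}$. In Appendix~\ref{appc}, we show that all its eigenvalues other than $1$, $\rho\textrm{e}^{-\epsilon}$, and $\bar\rho\textrm{e}^{-\epsilon}$ have strictly smaller modulus. This gap persists under small perturbations, so that $\rho_2$ of the approximating ring protocols converges to $\rho\textrm{e}^{-\epsilon}$ or its conjugate.

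Finally, the real points $\pm\textrm{e}^{-\epsilon}$ follow from Eq.~\eqref{block} with $m=2$, by combining the identity or the exchange of the two states with a relaxation between them. The points obtained in these three ways and their conjugates are dense in $\F_\Omega$, which proves (ii).

\section{Conclusion}

We have determined the region that the Floquet multipliers of a periodically driven Markov process can fill, for any number of states $\Omega\ge3$. Its boundary gives the maximal number of coherent subharmonic oscillations at every period. Neither a network more complex than a ring nor a violation of detailed balance at fixed time improves on this number.

Two regimes emerge. If the oscillation lasts fewer than $\Omega-1$ driving periods, the driven system is exactly as good as a discrete-time chain with one state less. If it lasts longer, a single sweep of one open link around the ring is optimal, and the coherence approaches the autonomous limit as the signal becomes fast. A biochemical clock described by such a process can therefore profit substantially from a fast signal only if it has roughly enough states to count the periods of that signal.

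Our bound constrains neither the rates nor the dissipation, and the protocols that approach it involve diverging energy differences. Which part of $\F_\Omega$ remains accessible with a given entropy production per period, or with a given range of energies, is not settled by the present analysis.

\appendix

\section{Persistence of the inequalities $\textrm{I}_j$}
\label{appa}

We show that if one of the inequalities \eqref{invariant} holds before a slide, then one of them holds after it. They depend on $j$ only modulo $\Omega$, and we label the sliding vertex by $b_0$.

As $P$ shrinks, $f(x)$ cannot decrease. A slide toward $b_{-1}$ turns the line through $b_0$ and $b_1$ clockwise about $b_1$ and leaves all other edge lines fixed. No $\xi_k$ increases, and every $\textrm I_j$ persists. A slide toward $b_1$ changes $\xi_k$ only for $k=0$ modulo $\Omega$, so that every inequality other than $\textrm I_0$ persists.

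Hence, the claim can fail only for a slide toward $b_1$ during which $\textrm I_1$ never holds, while $\textrm I_0$ holds at the start and fails at the end. Consider the last instant at which $\textrm I_0$ holds. By continuity, it is then an equality. We show that $\textrm I_0$ also holds immediately afterwards, which is a contradiction. All quantities below refer to this instant.

{\sl Position of the chords.} Let $x_k\equiv f^k(a_0)$, so that $x_{\Omega-1}=\xi_\Omega$. Then
\begin{equation}
\begin{aligned}
a_k<x_k<a_{k+1}&\qquad(1\le k\le\Omega-1),\\
\xi_k<x_k<\xi_{k+1}&\qquad(0\le k\le\Omega-2).
\end{aligned}
\label{position}
\end{equation}
The inequality $a_k<x_k$ follows from Eq.~\eqref{advance}. If $x_k\ge a_{k+1}$, then $x_{\Omega-1}\ge a_\Omega$, which violates Eq.~\eqref{noturn}. If $x_k\ge\xi_{k+1}$, then $x_{\Omega-1}>\xi_\Omega$, which violates the assumed equality. If $x_k\le\xi_k$, then $f^{\Omega-1}(\xi_k)\ge f^k(\xi_\Omega)\ge\xi_{k+\Omega}$, which violates Eq.~\eqref{noturn}.

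Thus, for $1\le k\le\Omega-1$, the point $x_k$ lies on the line $\ell_k$ through $a_k$ and $a_{k+1}$. For $0\le k\le\Omega-1$, the chord from $x_k$ to $x_{k+1}$ passes through $b_k$. Let $\phi_k$ be the direction angle of this chord and $\psi_k$ that of $b_k-b_{k-1}$, both measured continuously along the family of lines touching $P$. We have
\begin{equation}
\psi_k<\phi_k<\psi_{k+1}\quad(k\le\Omega-2),\qquad\phi_{\Omega-1}=\psi_\Omega.
\label{directions}
\end{equation}

For $k=1,2$, Eq.~\eqref{position} and $\Omega\ge4$ give $a_0<\xi_k$ and $f(\xi_k)<x_{k+1}<a_0+2\pi$. Therefore, $a_0$ lies strictly on the left of the line $\ell$ from $b_0$ to $b_1$, and also of the line from $b_1$ to $b_2$.

{\sl A projective map.} We define the pivots $o_0\equiv a_0$ and $o_k\equiv b_k$ for $1\le k\le\Omega-1$. Send a line through $o_{k-1}$ to the line through $o_k$ that meets $\ell_k$ in the same point, possibly at infinity. This map is projective. It preserves the sense of rotation, since both pivots lie strictly on the left of $\ell_k$. On direction angles, it is thus given by an increasing function $\Phi_k$ with $\Phi_k(\phi+\pi)=\Phi_k(\phi)+\pi$ and $\Phi_k(\phi_{k-1})=\phi_k$.

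The points $o_{k-1}$, $x_k$, and $o_k$ form a counterclockwise triangle. Hence, the direction $\delta_k$ of $o_k-o_{k-1}$ can be chosen such that
\begin{equation}
\phi_{k-1}<\delta_k<\phi_k<\phi_{k-1}+\pi,
\label{delta}
\end{equation}
where $\delta_k=\psi_k$ for $k\ge2$. The line through both pivots is mapped to itself. Together with Eq.~\eqref{delta}, this implies
\begin{equation}
\Phi_k(\delta_k)=\delta_k+\pi.
\label{fixedline}
\end{equation}

For a point $b$ on $\ell$, let $\phi(b)$ be the direction from $a_0$ to $b$ and $\chi(b)$ the direction from $b_{\Omega-1}$ to $b$. Both are continuous along $\ell$, with $\phi(b_0)=\phi_0$ and $\chi(b_0)=\psi_\Omega$. The function
\begin{equation}
D(b)\equiv\Phi_{\Omega-1}\circ\cdots\circ\Phi_1(\phi(b))-\chi(b)
\label{defD}
\end{equation}
vanishes at $b_0$.

If the vertex slides to a nearby $b$, the strict inequalities \eqref{position} persist. The first term in Eq.~\eqref{defD} is then the direction from the new $x_{\Omega-1}$ to $b_{\Omega-1}$, and the second is the direction from the new $\xi_\Omega$ to $b_{\Omega-1}$. Hence, $\textrm I_0$ holds for the new polygon if and only if $D(b)\ge0$. We determine the sign of $D$ from two other points of $\ell$.

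{\sl Sign at $b_1$.} Here $\phi(b_1)=\delta_1$. Equations \eqref{directions} and \eqref{delta} give $\delta_1<\psi_2$ and $\delta_1>\psi_1-\pi>\psi_2-2\pi$. Since $a_0$ lies strictly on the left of the line from $b_1$ to $b_2$, it follows that $\delta_1>\psi_2-\pi$. Equation \eqref{fixedline} then yields $\Phi_1(\delta_1)>\psi_2$.

For $k\ge2$, the same equation shows that $\phi>\psi_k$ implies $\Phi_k(\phi)>\psi_k+\pi>\psi_{k+1}$. The first term in Eq.~\eqref{defD} therefore exceeds $\psi_{\Omega-1}+\pi$. On the other hand, for $\Omega\ge4$ the segment from $b_0$ to $b_1$ lies strictly on the left of the line from $b_{\Omega-2}$ to $b_{\Omega-1}$, so that $\chi(b_1)<\psi_{\Omega-1}+\pi$. We obtain $D(b_1)>0$.

{\sl Sign at the entry point.} Let $b_-$ be the point at which $\ell$ enters $K$, which has the polar angle $\xi_1$ with $a_0<\xi_1<x_1$. As $b$ moves from $b_0$ back to $b_-$, the ray from $a_0$ through $b$ meets $\ell_1$ in a point $x'$ that moves from $x_1$ back to $x_-\equiv\max(a_1,\xi_1)$. For each such $x'$, Eq.~\eqref{advance} gives
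\begin{equation}
\max(a_k,\xi_k)\le f^{k-1}(x')\le x_k\quad(1\le k\le\Omega-1).
\end{equation}
These iterates thus lie on the lines $\ell_k$, and their chords pass through the pivots $b_k$. The first term in Eq.~\eqref{defD} is therefore the direction from $b_{\Omega-1}$ to the boundary point $f^{\Omega-1}(x')$.

The second term is the direction from $b_{\Omega-1}$ to a boundary point that moves from $f(\xi_\Omega)=x_\Omega$ back to $\xi_{\Omega+1}$. We have $f^{\Omega-1}(x_-)<\xi_{\Omega+1}$, by the failure of $\textrm I_1$ if $x_-=a_1$, and by Eq.~\eqref{noturn} if $x_-=\xi_1$. We obtain $D(b_-)<0$.

{\sl Counting zeros.} Every zero of $D$ is a fixed point of the projective map $\chi^{-1}\circ\Phi_{\Omega-1}\circ\cdots\circ\Phi_1\circ\phi$ of $\ell$. This map is not the identity, since $D$ is not constant. It therefore has at most two fixed points, and if it has two, its derivative differs from $1$ at both.

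If $D$ had two zeros between $b_-$ and $b_1$, it would thus change sign exactly twice, in contradiction to $D(b_-)<0<D(b_1)$. Hence, $b_0$ is the only zero there, and $D>0$ between $b_0$ and $b_1$. The inequality $\textrm I_0$ continues to hold, which completes the proof.

\section{Realization of ordered matrices with one spare state}
\label{appb}

Spare states are a known tool for implementing stochastic maps by master equations \cite{owen19}. Moreover, the theorem of Ref.~\cite{kulp24} on degenerately contained polygons implies that every point of $\Theta_{\Omega-1}$ is an eigenvalue of a product of pulses. The following construction uses only the links of a ring and controls the whole spectrum.

Multiplying a matrix from the left by $T_{i,i\pm1}(\beta)$ moves its $i$th row toward a neighboring row, which is copied for $\beta=0$. We use the $\Omega$ rows to store a cyclic list of vectors, with each entry repeated on a block of consecutive rows. Copying can delete an entry. If the list has fewer than $\Omega$ entries, copying can also shift the boundaries of the blocks into any arrangement with the same cyclic order. A single pulse can then replace an entry by any point on the segment to the next entry. If the list has fewer than $\Omega$ entries, it can instead insert such a point between the two.

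Starting from the identity matrix, we delete all entries except $\mathbf e_1,\ldots,\mathbf e_m$. Let $n_k$ be the number of rows of $C$ on the half-open edge $[\mathbf e_k,\mathbf e_{k+1})$ of the loop. The numbers $n_k-1$ add up to zero. By starting the numbering of the edges just after a maximum of their partial sums, we can assume that $n_1+\cdots+n_k\le k$ for all $k$.

We treat the edges in the order $k=1,\ldots,m$. The rows on edge $k$ are inserted directly after $\mathbf e_k$, in order of decreasing distance from it. For $k\ge2$, the last of these rows replaces $\mathbf e_k$ instead, or $\mathbf e_k$ is deleted if $n_k=0$. The entry $\mathbf e_1$ is kept, since it is needed for edge $m$.

During the treatment of an edge, the length of the list changes monotonically. After edge $k$, it is
\begin{equation}
m+1-k+n_1+\cdots+n_k\le m+1\le\Omega,
\end{equation}
so that all insertions are possible. Finally, we delete $\mathbf e_1$. The list now consists of the rows of $C$ in their cyclic order, and we shift the blocks until row $j$ of $C$ occupies row $j$. The result has the form of Eq.~\eqref{block}.

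\section{Identification of the slowest mode}
\label{appc}

We use the positivity of minors of odd order, which is familiar from cyclic systems \cite{bena20}. For an $m\times m$ matrix $M$ with $m\ge3$, let $M^{(3)}$ be the matrix of its $3\times3$ minors. This operation is multiplicative, and the eigenvalues of $M^{(3)}$ are the products of three eigenvalues of $M$, chosen without repetition from the list with multiplicities.

For an ordered matrix, $M^{(3)}$ is nonnegative. Indeed, take three rows in cyclic order and expand their exterior product. If they lie on three different half-open edges, each nonzero term is a positive multiple of some $\mathbf e_i\wedge\mathbf e_j\wedge\mathbf e_k$ with indices in cyclic order. If two lie on the edge starting at $\mathbf e_i$, their exterior product is a positive multiple of $\mathbf e_i\wedge\mathbf e_{i+1}$, with the same conclusion. If all three lie on one edge, the product vanishes. Since cyclic permutations of three indices are even, all minors are nonnegative.

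The matrix $(\textrm{e}^{\epsilon L})^{(3)}$ is strictly positive \cite{bena20}. Off the diagonal, its generator contains the rates at which one of three particles on the ring hops to an empty neighboring site. These entries are nonnegative, again because cyclic permutations of three indices are even, and they form an irreducible matrix.

The $3\times3$ minors of the matrix with the columns $(1,\ldots,1)^{\textrm T}$, $\textrm{Re}\,\mathbf v$, and $\textrm{Im}\,\mathbf v$ are twice the areas of counterclockwise triangles. They form a strictly positive eigenvector of $C^{(3)}$ with eigenvalue $|\rho|^2$. In particular, $C^{(3)}$ has no vanishing row, so that $(C\textrm{e}^{\epsilon L})^{(3)}$ is strictly positive. It has the same eigenvector, with eigenvalue $|\rho|^2\textrm{e}^{-2\epsilon}$.

By Perron's theorem, this eigenvalue is simple and strictly dominant. For any eigenvalue $\mu$ of $C\textrm{e}^{\epsilon L}$ beyond $1$, $\rho\textrm{e}^{-\epsilon}$, and $\bar\rho\textrm{e}^{-\epsilon}$, the product $1\cdot\rho\textrm{e}^{-\epsilon}\cdot\mu$ thus has smaller modulus. Hence, $|\mu|<|\rho|\textrm{e}^{-\epsilon}$.

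\end{document}
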